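\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Super-Brownian motion conditioned on its exit measure,\\ and a convolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salisbury and Sezer found a series for the extended $X$-harmonic functions that condition super-Brownian motion on its exit measure $X_D$, or on a linear function of $X_D$. They also represented the conditioned process by a backbone whose particles carry fragmenting labels. We give a short proof of these results. The log-Laplace equation is read as a quadratic convolution equation for the canonical measure of $X_D$. This yields the absolute continuity, the fragmentation kernel and the potentials from which the backbone is built. A second use of the same equation shows that one iteration computes the Laplace functionals of both the conditioned process and the backbone process. No moment formulas are needed, and $D$ may be any bounded domain.
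\end{abstract}

\section{Introduction}

A branching population that lives in a domain leaves a record on the boundary, namely the mass that eventually arrives there. One may ask what this record reveals about the history of the population. For a single Brownian particle the record is one point, and the answer is the $h$-transform of Doob (1957). For super-Brownian motion (SBM) the known answers take the form of a \emph{backbone}, a system of distinguished paths along which further mass immigrates. Conditioning on survival gives a backbone with one path [Evans and Perkins (1990), Evans (1993)]. Conditioning on hitting prescribed parts of the boundary gives a tree, which is finite in Salisbury and Verzani (1999) and can be infinite in Salisbury and Verzani (2000).

The most detailed record is the exit measure $X_D$ itself. In his work on $X$-harmonic functions, Dynkin (2006a, 2006b) studied the density $H^\nu(\mu)$ of the law of $X_D$, for SBM started from $\mu$, with respect to a fixed reference law. The conditioned process was identified by Salisbury and Sezer (2013), whom we cite as [SS]. Their central result, Theorem 8, expands $H^\nu$ as a series in the densities $\gamma_\nu(y)$ of the canonical measure, and establishes the mean value property for all $\nu$ outside a single null set. They go on to show that $\gamma_\nu$ is a potential (Theorem 10), and that the $H^\nu$-transform is built on an infinite binary backbone in which each particle divides a label between its offspring (Theorems 11 and 12). Their proof is the only one we know of. It uses recursive moment formulas for several domains at once, resummation of series over set partitions, Dynkin's absolute continuity theorem, and stochastic boundary values. For the last of these, $\partial D$ is assumed regular.

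Our aim is to prove all four theorems without those tools. The first two become Theorem \ref{thm:H} below, and the other two become Theorems \ref{thm:tree} and \ref{thm:forest}. As in [SS], the statistic may be any nondegenerate linear function of $X_D$, and one null set serves for all starting points, initial measures and subdomains. Regularity of $\partial D$ is not required.

We begin with an equation that involves no densities. Let $\cR_y$ be the canonical measure of $X_D$ for the starting point $y$, and let $u(y)$ be its total mass. Then
\begin{equation}\label{conv}
\cR=G_D^{4u}(2\,\cR*\cR),
\end{equation}
where $G_D^{4u}$ is the Green operator of $\frac12\Delta-4u$. After taking Laplace transforms, this is an identity for the difference of two solutions of $\frac12\Delta v=2v^2$. Absolute continuity and the potential property can be read off from \eqref{conv}, so they come first here. The same identity, applied to a Poisson sample of the exit measure from a subdomain, then takes the place of all the moment calculations.

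Several ingredients have earlier sources. The identity for a difference of solutions, in differential form, underlies the unlabeled backbone in Section 3 of Salisbury and Verzani (2000). Equation \eqref{conv} is a spatial analogue of the coagulation equation that Bertoin and Le Gall (2006) found for the L\'evy measures of a continuous-state branching process. Poisson sampling is familiar from the backbone decompositions of Evans and O'Connell (1994), Engl\"ander and Pinsky (1999) and Berestycki, Kyprianou and Murillo-Salas (2011). From [SS] we take the definitions of the kernels and the backbone, the idea of decomposing at the first branch, and the treatment of null sets in their Lemmas 6 and 7, which we reprove in the form needed. No result of [SS] is assumed.

\section{Preliminaries}

\subsection{Exit measures and excursion laws}

Fix a bounded domain $D\subset\mathbb{R}^d$ and a point $x\in D$. The letter $O$ denotes an open subset of $D$, and $U\Subset D$ means that $U$ is open with $\bar U\subset D$. Fix also a sequence $U_i\Subset D$ increasing to $D$. Initial measures $\mu$ are finite and compactly supported in $D$. All functions are measurable, and $0\cdot\infty=0$.

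Let $\xi$ be Brownian motion, started from $y$ under $\Pi_y$, with exit times $\tau_O$. For $l\ge0$ put
\begin{equation}\label{KG}
K_O^lf(y)=\Pi_y\Bigl(e^{-\int_0^{\tau_O}l(\xi_r)\,dr}f(\xi_{\tau_O})\Bigr),\qquad
G_O^l\rho(y)=\Pi_y\int_0^{\tau_O}e^{-\int_0^t l(\xi_r)\,dr}\rho(\xi_t)\,dt,
\end{equation}
and omit $l$ when it is $0$. For bounded $l,w,f,\rho$ we have the Feynman--Kac implication
\begin{equation}\label{FK}
w+G_O(lw)=K_Of+G_O\rho\quad\Longrightarrow\quad w=K_O^lf+G_O^l\rho .
\end{equation}
To see it, apply $I-G^l_O\,l$ to both sides and use the resolvent identities $K_O=K_O^l+G_O^l\,lK_O$ and $G_O=G_O^l+G_O^l\,lG_O$. These depend only on the Markov property.

Let $(X_O,P_\mu)$ be SBM with branching mechanism $2v^2$, and write $P_y=P_{\delta_y}$. Let $\N_y$ be its excursion law, under which $X_O$ is considered only for $O\ni y$. The $\sigma$-fields $\cF_{\subset O}$ and $\cF_{\supset O}$ are generated by the exit measures from subsets and from supersets of $O$. We use only the following basic facts, for which see Dynkin (2002, 2004) and Le Gall (1999).

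\begin{itemize}
\item[(a)] If $y\notin O$, then $X_O=\delta_y$ under $P_y$. The measure $X_O$ is carried by $\partial O$ under $\N_y$ if $y\in O$, and under $P_\mu$ if $\mu$ is carried by $O$.
\item[(b)] If $F\ge0$ is $\cF_{\subset O}$-measurable and $Z\ge0$ is $\cF_{\supset O}$-measurable, then $P_\mu(FZ)=P_\mu(F\,P_{X_O}Z)$, and $\N_y(FZ)=\N_y(F\,P_{X_O}Z)$ for $y\in O$.
\item[(c)] If $Z=\sum_{j=1}^k\la X_{O_j},f_j\ra$ with $f_j\ge0$, then $\log P_\mu e^{-Z}=\int\log P_ye^{-Z}\,\mu(dy)$. Moreover $-\log P_ye^{-Z}=\N_y(1-e^{-Z})$ for $y\in\bigcap O_j$.
\item[(d)] For bounded $f\ge0$, the function $V_Of(y)=-\log P_ye^{-\la X_O,f\ra}$ solves $v+G_O(2v^2)=K_Of$.
\item[(e)] The function $u(y)=\N_y(X_D\ne0)=\lim_{\beta\to\infty}V_D\beta(y)$ is locally bounded in $D$.
\end{itemize}

\subsection{The canonical measure}

Let $\cR_y=\N_y(X_D\in\cdot\,,\,X_D\neq0)$. Its Laplace transform is
\[
w_f(y):=\int e^{-\la\nu,f\ra}\,\cR_y(d\nu)=u(y)-V_Df(y).
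\]
For a family of measures such as $\cR$, we write $\cR*\cR$ for $y\mapsto\cR_y*\cR_y$, and we let $K$, $G$ and $\la\mu,\cdot\ra$ act on the variable $y$. Comparing Laplace transforms gives the Poisson representation
\begin{equation}\label{poisson}
P_\mu(X_D\in\cdot)=e^{-\la\mu,u\ra}\sum_{n\ge0}\frac{1}{n!}\la\mu,\cR\ra^{*n}.
\end{equation}
By (b) and (c), for $U\Subset D$,
\begin{equation}\label{consistent}
V_U(V_Df)=V_Df\quad\text{and}\quad V_Uu=u\qquad\text{in }U.
\end{equation}
By (d) and \eqref{FK}, $V_D\beta=\beta K_D^{2V_D\beta}1$ for constants $\beta>0$. This shows that $u>0$, and also that $\beta K_D^{4u}1\le V_D\beta\le u$ for every $\beta$. Hence
\begin{equation}\label{killed}
\lim_{i\to\infty}K_{U_i}^{4u}1=K_D^{4u}1=0\qquad\text{in }D.
\end{equation}

\subsection{A quadratic identity}\label{sec:quad}

Fix $U\Subset D$, open sets $O_1,\dots,O_k\subset U$ and bounded functions $\phi_1,\dots,\phi_k\ge0$. The case $k=0$ is allowed. For $J\subset\{1,\dots,k\}$ put
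\[
\Phi_J=\sum_{j\in J}\la X_{O_j},\phi_j\ra .
\]
To treat the sets $O_j$ together, we let the Brownian path remember which of them it has not yet left. A \emph{state} is a pair $a=(y,J)$ with $y\in U\cap\bigcap_{j\in J}O_j$. Starting from $a$, the process
\[
\eta_t=(\xi_t,J_t),\qquad J_t=\{j\in J: t<\tau_{O_j}\},
\]
is strong Markov. When $l$ and $\rho$ are functions of the state, we define $K_U^l$ and $G_U^l$ by \eqref{KG} with $l(\eta_r)$ and $\rho(\eta_t)$. Then \eqref{FK} still holds. For bounded $f\ge0$ on $\partial U$ set
\[
Wf(a)=\N_y\bigl(1-e^{-\Phi_J-\la X_U,f\ra}\bigr),
\]
and from now on let $l=4\,Wu$. If $J=\varnothing$, then $W=V_U$ and $l=4u$.

\begin{lemma}\label{lem:quad}
If $0\le f\le u$ on $\partial U$, then $w=Wu-Wf$ satisfies
\[
w=K_U^l(u-f)+G_U^l(2w^2).
\]
\end{lemma}

\begin{proof}
We first check the usual extension of (d) to several domains,
\begin{equation}\label{multi}
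Wf(a)+G_U\bigl(2(Wf)^2\bigr)(a)=K_Uf(y)+\sum_{j\in J}K_{O_j}\phi_j(y),
\end{equation}
which also shows that $Wf$ is bounded. For $J=\varnothing$ this is (d). Otherwise let $O=\bigcap_{j\in J}O_j$ and $\sigma=\tau_O$. By (b) and (c), $Wf(\cdot,J)=V_O\psi$ with $\psi(z)=-\log P_ze^{-\Phi_J-\la X_U,f\ra}$. So by (d) and (a),
\[
Wf(a)+\Pi_y\int_0^\sigma2\,Wf(\eta_t)^2\,dt=\Pi_y\Bigl(\sum_{j\in J\setminus J_\sigma}\phi_j(\xi_\sigma)+Wf(\eta_\sigma)\Bigr),
\]
where $Wf(\eta_\sigma)$ means $f(\xi_\sigma)$ if $\sigma=\tau_U$. Since $J_\sigma$ is a proper subset of $J$, we may inductively substitute \eqref{multi} for $Wf(\eta_\sigma)$. The strong Markov property then gives \eqref{multi} at $a$.

Now subtract \eqref{multi} for $f$ from \eqref{multi} for $u$. As $2(Wu)^2-2(Wf)^2=lw-2w^2$, the result is $w+G_U(lw)=K_U(u-f)+G_U(2w^2)$. Apply \eqref{FK}.
\end{proof}

\section{The extended $X$-harmonic functions of a linear statistic}

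Let $\Sigma$ be a vector space, equipped with a Luzin (standard Borel) $\sigma$-field for which addition is measurable. Let $L$ be a measurable linear map from the cone of finite measures on $\partial D$ into $\Sigma$, with $L\nu=0$ only for $\nu=0$. We condition on $S=L(X_D)$. The main example is $S=X_D$. Points of $\Sigma$ will be called \emph{labels}. Put
\[
N_y=\N_y(S\in\cdot\,,\,S\ne0),\qquad R=P_x(S\in\cdot\,,\,S\ne0).
\]
Thus $N_y$ is the image of $\cR_y$ under $L$. Taking images under $L$ commutes with convolution.

\subsection{The convolution equation and absolute continuity}

\begin{lemma}\label{lem:conv}
Equation \eqref{conv} holds at every $y\in D$. Consequently $N=G_D^{4u}(2N*N)$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be bounded on $\partial D$. Apply Lemma \ref{lem:quad}, with $k=0$, to the function $V_Df$. By \eqref{consistent},
\begin{equation}\label{local}
w_f=K_U^{4u}w_f+G_U^{4u}(2w_f^2)\qquad\text{in }U.
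\end{equation}
In particular $K_U^{4u}w_\beta\le w_\beta$ for constants $\beta$. Since $w_f\le u\le w_\beta+\beta$, we get
\[
K_U^{4u}w_f\le w_\beta+\beta K_U^{4u}1 .
\]
Take $U=U_i$, and let $i\to\infty$ and then $\beta\to\infty$. By \eqref{killed} and (e), $K_{U_i}^{4u}w_f\to0$. Monotone convergence in \eqref{local} now gives $w_f=G_D^{4u}(2w_f^2)$. So the two sides of \eqref{conv} are finite measures (take $f=0$) with the same Laplace transform.
\end{proof}

\begin{lemma}\label{lem:equiv}
The measures $N_y$, $y\in D$, and $R^{*n}$, $n\ge1$, all have the same null sets.
\end{lemma}

\begin{proof}
Since $D$ is connected and $u$ is locally bounded, each measure $G_D^{4u}(y,dz)$ is equivalent to Lebesgue measure on $D$. By Lemma \ref{lem:conv}, $N_y(A)=0$ if and only if $(N_z*N_z)(A)=0$ for almost every $z$. This criterion does not involve $y$, so the $N_y$ are equivalent. Convolution preserves equivalence, so the $N_z*N_z$ are equivalent to each other, and by the criterion they are equivalent to $N_x$. Hence so is every $N_x^{*n}$, then $R$ by \eqref{poisson}, and then every $R^{*n}$.
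\end{proof}

\subsection{Fragmentation kernels}

Disintegrate $R^{\otimes n}$ over the sum of the coordinates, and multiply by $dR^{*n}/dR$. This gives a finite kernel $\kappa_n$ from $\Sigma$ to $\Sigma^n$ with
\begin{equation}\label{kappa}
R(ds)\,\kappa_n(s;ds_1,\dots,ds_n)=R(ds_1)\cdots R(ds_n)\,\delta_{s_1+\dots+s_n}(ds).
\end{equation}
It is the kernel $\bar K_{x,n}$ of [SS]. We take $\kappa_1(s;\cdot)=\delta_s$ and write $\kappa=\kappa_2$. For $p,q:\Sigma\to[0,\infty]$ define
\[
(p\star q)(s)=\int p(s_1)\,q(s_2)\,\kappa(s;ds_1,ds_2).
\]
By \eqref{kappa}, if $p$ and $q$ are $R$-densities of two measures, then $p\star q$ is an $R$-density of their convolution.

Equation \eqref{kappa} determines the measure $\kappa_n(s;\cdot)$ for $R$-a.e.\ $s$. It is preserved when the coordinates are permuted. Also, splitting one coordinate by means of $\kappa$ turns a solution for $n$ into a solution for $n+1$. Therefore, outside one $R$-null set that does not depend on the functions involved,
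\begin{equation}\label{algebra}
p\star q=q\star p,\qquad (p\star q)\star r=p\star(q\star r),\qquad
p_1\star\dots\star p_n=\int\prod_{i=1}^np_i(s_i)\,\kappa_n(\cdot\,;ds_1,\dots,ds_n),
\end{equation}
where the last product is bracketed from the left.

Call a measurable set $B\subset\Sigma\setminus\{0\}$ \emph{good} if $R(B^c)=0$ and, for each $s\in B$, the identities \eqref{algebra} hold at $s$ and $\kappa(s;\cdot)$ is carried by $B\times B$. Then $\star$ is a commutative and associative product on functions $B\to[0,\infty]$, with no exceptional points, and $\kappa_n(s;\cdot)$ is carried by $B^n$ for $s\in B$. By Tonelli's theorem, $\star$ commutes with integration in either factor.

For a function $p_s(y)$ of a label and a position, $\star$ acts on $s$, while $K$, $G$ and $\la\mu,\cdot\ra$ act on $y$.

\begin{lemma}\label{lem:null}
\textup{(i)} Every set of full $R$-measure contains a good set.

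\textup{(ii)} Suppose $p,q\ge0$, and that for each $y\in O$ we have $p_s(y)=q_s(y)$ for $R$-a.e.\ $s$. Then for $R$-a.e.\ $s$, the functions $G_O^{4u}(p\star p)_s$ and $G_O^{4u}(q\star q)_s$ agree everywhere in $O$.
\end{lemma}

\begin{proof}
(i) Remove from the given set the point $0$ and the exceptional set for \eqref{algebra}, and call the result $B_0$. Let $B_{m+1}$ consist of those $s\in B_m$ for which $\kappa(s;\cdot)$ is carried by $B_m\times B_m$. By \eqref{kappa} each $B_m$ has full measure, so $\bigcap_mB_m$ is good.

(ii) For each $y$, $(p\star p)(y)=(q\star q)(y)$ holds $R$-a.e., by \eqref{kappa}. By Fubini's theorem, for $R$-a.e.\ $s$ it holds at Lebesgue-a.e.\ $y$. The operator $G_O^{4u}$ ignores Lebesgue null sets.
\end{proof}

\subsection{The mean value property}

Given a function $\gamma_s(y)$ with values in $[0,\infty]$, define $H^0(\mu)=e^{u(x)-\la\mu,u\ra}$ and, for $s\ne0$,
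\begin{equation}\label{H}
H^s(\mu)=e^{-\la\mu,u\ra}\sum_{n\ge1}\frac1{n!}\int\la\mu,\gamma_{s_1}\ra\cdots\la\mu,\gamma_{s_n}\ra\,\kappa_n(s;ds_1,\dots,ds_n).
\end{equation}
On a good set this reads $H(\mu)=e^{-\la\mu,u\ra}\sum_{n\ge1}\la\mu,\gamma\ra^{\star n}/n!$.

The next lemma is the main step. In the setting of Section \ref{sec:quad}, define an operator on nonnegative functions of a label and a state by
\[
Tp=K_U^l\gamma+G_U^l(2\,p\star p).
\]

\begin{lemma}\label{lem:main}
Let $g_s(y,J)=\N_y\bigl(e^{-\Phi_J}H^s(X_U)\bigr)$. At every state, and every label in a good set $B$,
\begin{equation}\label{iterate}
g=Tg=\lim_{n\to\infty}T^n0 .
\end{equation}
If $\mu$ is carried by $U\cap\bigcap_{j\in J}O_j$, then on $B$,
\begin{equation}\label{forest}
P_\mu\bigl(e^{-\Phi_J}H(X_U)\bigr)=e^{-\la\mu,Wu(\cdot,J)\ra}\sum_{n\ge1}\frac1{n!}\la\mu,g(\cdot,J)\ra^{\star n}.
\end{equation}
\end{lemma}

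\begin{proof}
We prove the corresponding statements for measures on finite point configurations in $\partial U$, and then transfer them to labels.

Given $X$, let $Y$ be a Poisson random measure with intensity $u(z)X_U(dz)$. For $a=(y,J)$ put
\[
M_a=\N_y\bigl(e^{-\Phi_J};\,Y\in\cdot\,,\,Y\ne0\bigr).
\]
This measure has mass at most $u(y)$, and its Laplace transform at $f\ge0$ is
\[
w(a)=\N_y\Bigl(e^{-\Phi_J}\bigl(e^{-\la X_U,u-ue^{-f}\ra}-e^{-\la X_U,u\ra}\bigr)\Bigr)=Wu(a)-W(u-ue^{-f})(a).
\]
By Lemma \ref{lem:quad}, $w=K_U^l(ue^{-f})+G_U^l(2w^2)$. Let $\varepsilon_z$ be the measure that gives mass $u(z)$ to the one-point configuration $\delta_z$. Its Laplace transform is $u(z)e^{-f(z)}$, so
\begin{equation}\label{M}
M=K_U^l\varepsilon+G_U^l(2\,M*M).
\end{equation}
Let $M^{(n)}$ be the $n$th iterate of the right-hand side, starting from $M^{(0)}=0$. By induction, $M^{(n)}\le M$, with equality on configurations of at most $n$ points. This is because a sum of two nonempty configurations has more points than either of them.

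Similarly, by (c), the Laplace transform of $P_\mu(e^{-\Phi_J};Y\in\cdot)$ is $e^{-\la\mu,Wu\ra}e^{\la\mu,w\ra}$, where we suppress the argument $J$. Hence
\begin{equation}\label{Mforest}
P_\mu\bigl(e^{-\Phi_J};\,Y\in\cdot\,,\,Y\ne0\bigr)=e^{-\la\mu,Wu\ra}\sum_{n\ge1}\frac1{n!}\la\mu,M\ra^{*n}.
\end{equation}

Now assign to each nonempty configuration the following function on $B$:
\[
h(\delta_{z_1}+\dots+\delta_{z_n})=\frac{\gamma(z_1)}{u(z_1)}\star\dots\star\frac{\gamma(z_n)}{u(z_n)} .
\]
Since $B$ is good, $h$ is well defined and $h(\chi+\chi')=h(\chi)\star h(\chi')$. For a finite measure $m$ on nonempty configurations let $\Theta m=\int h\,dm$. Then $\Theta$ commutes with mixtures, and
\[
\Theta(m*m')=\Theta m\star\Theta m',\qquad\Theta\varepsilon_z=\gamma(z).
\]
Given $X$, the law of $Y$ on $\{Y\neq0\}$ is $e^{-\la X_U,u\ra}\sum_{n\ge1}\la X_U,\varepsilon\ra^{*n}/n!$, and $\Theta$ maps this to $H(X_U)$. Thus $\Theta M=g$. Applying $\Theta$ to \eqref{M} and \eqref{Mforest} gives $g=Tg$ and \eqref{forest}. Finally $T^n0=\Theta M^{(n)}$, which converges to $\Theta M$ by monotone convergence.
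\end{proof}

A function $H$ with values in $[0,\infty]$ is \emph{extended $X$-harmonic} if $P_\mu H(X_U)=H(\mu)$ whenever $U\Subset D$ and $\mu$ is carried by $U$. The following result contains Theorems 8 and 10 of [SS].

\begin{theorem}\label{thm:H}
There are a jointly measurable $\gamma$, with $N_y(ds)=\gamma_s(y)R(ds)$ for every $y\in D$, and a good set $B$, such that the following hold with $H$ given by \eqref{H}.
\begin{itemize}
\item[\textup{(i)}] For each $\mu$, $s\mapsto H^s(\mu)$ is a density of $P_\mu(S\in\cdot)$ with respect to $P_x(S\in\cdot)$.
\item[\textup{(ii)}] For $s\in B$, $\gamma_s$ is a strictly positive potential for $\frac12\Delta-4u$. Everywhere in $D$,
\begin{equation}\label{potential}
\gamma_s=G_D^{4u}\Gamma_s,\qquad\text{where }\Gamma=2\,\gamma\star\gamma .
\end{equation}
\item[\textup{(iii)}] For $s\in B$ and $y\in U\Subset D$, we have $\gamma_s(y)=\N_yH^s(X_U)$.
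\item[\textup{(iv)}] For $s\in B\cup\{0\}$, $H^s$ is extended $X$-harmonic.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:equiv}, $N_y\ll R$. As the $\sigma$-field of $\Sigma$ is countably generated, the martingale construction of densities gives a jointly measurable version $p_s(y)$ of $dN_y/dR$. Put
\[
\gamma=G_D^{4u}(2\,p\star p).
\]
By Lemma \ref{lem:conv}, $\gamma(y)$ is again a density of $N_y$ for every $y$. So $\la\mu,\gamma\ra^{\star n}$ is a density of $\la\mu,N\ra^{*n}$, and (i) follows from \eqref{poisson}.

By Lemma \ref{lem:null}(ii), for $R$-a.e.\ $s$ equation \eqref{potential} holds everywhere in $D$. Also $\gamma_s(x)>0$ for $R$-a.e.\ $s$, by Lemma \ref{lem:equiv}, and a potential that is positive at one point is positive at all points. By Lemma \ref{lem:null}(i), we obtain (ii) on a good set $B$.

Next take $k=0$ and $U=U_i$ in Lemma \ref{lem:main}, so that $l=4u$ and $g(y)=\N_yH(X_{U_i})$. On $B$ we have $g=Tg$. We also have $\gamma=T\gamma$, by \eqref{potential} and the strong Markov property at $\tau_{U_i}$. By (i) and (b), for $A\subset B$,
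\[
\int_Ag_s(y)\,R(ds)=\N_y\bigl(P_{X_{U_i}}(S\in A)\bigr)=N_y(A).
\]
Thus $g(y)=\gamma(y)$ $R$-a.e., for each $y\in U_i$. By Lemma \ref{lem:null}(ii), for $R$-a.e.\ $s$,
\[
g_s=(Tg)_s=(T\gamma)_s=\gamma_s\qquad\text{everywhere in }U_i .
\]
Shrink $B$ to a good set on which this holds for all $i$. This proves (iii) for the sets $U_i$, and \eqref{forest} becomes $P_\mu H^s(X_{U_i})=H^s(\mu)$ for $s\in B$ and $\mu$ carried by $U_i$.

For a general $U$, choose $U_i\supset\bar U$. Then $H^s(X_U)=P_{X_U}H^s(X_{U_i})$, so (iii) and (iv) follow from (b). The case $s=0$ of (iv) is the identity $V_Uu=u$.
\end{proof}

\begin{Remarks}
(i) Being a potential, $\gamma_s$ is superharmonic for $\frac12\Delta-4u$ and lower semicontinuous, with the value $\infty$ allowed as in [SS]. For fixed $y$ and $\mu$, the densities $\gamma_s(y)$ and $H^s(\mu)$ are finite for $R$-a.e.\ $s$. Finiteness for all $\mu$ at once is a separate question, treated in Salisbury and Sezer (2012).

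(ii) By Lemma \ref{lem:null}(ii), any two versions of $\gamma$ that satisfy \eqref{potential} agree on all of $D$, for $R$-a.e.\ $s$. So outside a null set of labels, our $\gamma_s$ and $H^s$ are the functions considered in [SS]. The next section applies to any $\gamma$ and $B$ with the properties listed in Theorem \ref{thm:H}.
\end{Remarks}

\section{The conditioned process as a fragmentation system}

Fix $\gamma$ and $B$ as in Theorem \ref{thm:H}. Call $(y,s)\in D\times B$ \emph{admissible} if $\gamma_s(y)<\infty$. For $\cF_{\subset U}$-measurable $F\ge0$, define
\[
\N_y^s(F)=\frac{\N_y\bigl(FH^s(X_U)\bigr)}{\gamma_s(y)},\qquad
P_\mu^s(F)=\frac{P_\mu\bigl(FH^s(X_U)\bigr)}{H^s(\mu)} .
\]
In the first formula $(y,s)$ is admissible and $y\in U$. In the second, $s\in B$, $\mu\neq0$ is carried by $U$, and $H^s(\mu)<\infty$. By Theorem \ref{thm:H} and (b), these are probabilities, consistent as $U$ varies. They are the conditional laws given $S=s$, since for $A\subset B$,
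\[
\int_AP_\mu\bigl(FH^s(X_U)\bigr)R(ds)=P_\mu\bigl(F\,P_{X_U}(S\in A)\bigr)=P_\mu(F;\,S\in A),
\]
and likewise under $\N_y$.

We now describe the backbone of [SS], started from an admissible pair $(y,s)$. A particle with label $s$ starts at $y$, and moves as the $\gamma_s$-transform of Brownian motion killed at rate $4u$. It dies at a time $\zeta$ and a point $z\in D$. It leaves there two offspring, whose labels have law
\[
\frac{2\,\gamma_{s_1}(z)\gamma_{s_2}(z)}{\Gamma_s(z)}\,\kappa(s;ds_1,ds_2).
\]
Write $Q_y^s$ for the underlying probability. By \eqref{potential} and the standard description of the transform by a potential [formula (2.2) of Salisbury and Verzani (2000)], this prescription says that
\begin{multline}\label{step}
\gamma_s(y)\,Q_y^s\,F(\xi_{[0,\zeta]},s_1,s_2)\\
=\Pi_y\int_0^{\tau_D}dt\;e^{-\int_0^t4u(\xi_r)\,dr}\int\kappa(s;ds_1,ds_2)\;2\gamma_{s_1}(\xi_t)\gamma_{s_2}(\xi_t)\,F(\xi_{[0,t]},s_1,s_2)
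\end{multline}
for $F\ge0$. When $F=1$, the right-hand side is $\gamma_s(y)<\infty$. Both factors $\gamma_{s_i}(\xi_t)$ are positive, because $s_1,s_2\in B$. So both pairs $(\xi_t,s_i)$ are admissible, almost everywhere for $\Pi_y\otimes dt\otimes\kappa(s;\cdot)$ on $\{t<\tau_D\}$. The offspring can therefore continue independently by the same rule, and so on through all generations.

Next we add mass. Let $\hat\N_z=\N_z(\cdot\,;X_D=0)$. By (b), $\hat\N_z(F)=\N_z(Fe^{-\la X_U,u\ra})$ for $\cF_{\subset U}$-measurable $F\ge0$. Given the backbone, clusters are born along the path $z_t$ of each particle, according to a Poisson random measure with intensity $4\,dt\,\hat\N_{z_t}$. For $y\in O\Subset D$, let $\tilde X_O$ be the sum of the exit measures from $O$ of those clusters that are born before their ancestral line in the backbone first leaves $O$.

In the setting of Section \ref{sec:quad}, put $\tilde\Phi_J=\sum_{j\in J}\la\tilde X_{O_j},\phi_j\ra$. A cluster born at time $t$ contributes its own $\Phi_{J_t}$ to this sum, where $J_t$ is computed along its ancestral line. Since $V_Uu=u$,
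\begin{equation}\label{dress}
4\,\hat\N_z\bigl(1-e^{-\Phi_J}\bigr)=4\,\N_z\bigl(e^{-\la X_U,u\ra}-e^{-\Phi_J-\la X_U,u\ra}\bigr)=l(z,J)-4u(z).
\end{equation}
So, given the backbone, the clusters along a stretch of path contribute the factor $\exp(-\int(l-4u)\,dt)$ to the expectation of $e^{-\tilde\Phi_J}$. In \eqref{step}, this simply changes the killing rate from $4u$ to $l$.

The next result is Theorem 11 of [SS].

\begin{theorem}\label{thm:tree}
For every admissible $(y,s)$, the family $(\tilde X_O)_{y\in O\Subset D}$ under $Q_y^s$ has the same law as $(X_O)_{y\in O\Subset D}$ under $\N_y^s$.
\end{theorem}

\begin{proof}
Any finitely many sets $O_j\Subset D$ lie in some $U\Subset D$. So it suffices to show, in the notation of Lemma \ref{lem:main}, that
\begin{equation}\label{goal}
\gamma_s(y)\,Q_y^s\bigl(e^{-\tilde\Phi_J}\bigr)=g_s(y,J).
\end{equation}
Let $A_n$ be the event that every line of descent in the backbone leaves $U$ before its $n$th branching, with $A_0=\varnothing$. We claim that, for all states $(y,J)$ and labels $s$ with $(y,s)$ admissible,
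\begin{equation}\label{claim}
\gamma_s(y)\,Q_y^s\bigl(e^{-\tilde\Phi_J};A_n\bigr)=(T^n0)_s(y,J).
\end{equation}
This is trivial for $n=0$. Assume it for $n$, and split $A_{n+1}$ according to the fate of the first particle.

If $\zeta>\tau_U$, then $A_{n+1}$ occurs, and only clusters born before $\tau_U$ count. By \eqref{step}, \eqref{dress}, the strong Markov property at $\tau_U$ and \eqref{potential}, this case contributes $K_U^l(G_D^{4u}\Gamma_s)=K_U^l\gamma_s$.

If $\zeta<\tau_U$, then $A_{n+1}$ occurs exactly when $A_n$ occurs for both subtrees. The subtrees are conditionally independent, and each starts in the state $\eta_\zeta$. By the induction hypothesis, they turn each factor $\gamma_{s_i}(\xi_t)$ in \eqref{step} into $(T^n0)_{s_i}(\eta_t)$. By \eqref{dress}, this case contributes $G_U^l(2\,T^n0\star T^n0)_s$.

The event $\zeta=\tau_U$ is null by \eqref{step}, and the two contributions add up to $(T^{n+1}0)_s$. This proves \eqref{claim}. Letting $n\to\infty$ and using \eqref{iterate}, we get
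\[
\gamma_s(y)\,Q_y^s\Bigl(e^{-\tilde\Phi_J};\,\bigcup_nA_n\Bigr)=g_s(y,J).
\]
For $J=\varnothing$ the right-hand side is $\gamma_s(y)$, by Theorem \ref{thm:H}(iii). So $\bigcup_nA_n$ has probability one, and \eqref{goal} follows.
\end{proof}

Finally, consider an initial measure $\mu\ne0$ and a label $s\in B$ with $H^s(\mu)<\infty$. Choose $n\ge1$ and pairs $(y_1,s_1),\dots,(y_n,s_n)$ according to
\begin{equation}\label{roots}
\frac{e^{-\la\mu,u\ra}}{n!\,H^s(\mu)}\;\kappa_n(s;ds_1,\dots,ds_n)\prod_{i=1}^n\gamma_{s_i}(y_i)\,\mu(dy_i).
\end{equation}
By \eqref{H} this is a probability law. As before, the pairs are almost surely admissible, because the factors $\gamma_{s_i}(y_i)$ are positive and their product is integrable. Given the pairs, let $\tilde X^1,\dots,\tilde X^n$ be independent, with laws $Q_{y_i}^{s_i}$. Let $\tilde X^0$ be independent of all this, with law $P_\mu(\cdot\mid X_D=0)$. This is the killed SBM whose excursion laws are the $\hat\N_z$. We then have Theorem 12 of [SS].

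\begin{theorem}\label{thm:forest}
Let $O$ range over the sets $O\Subset D$ that carry $\mu$. The family $(\tilde X^0_O+\tilde X^1_O+\dots+\tilde X^n_O)$ has the same law as $(X_O)$ under $P_\mu^s$.
\end{theorem}

\begin{proof}
Take finitely many such sets $O_j\subset U$, and compute the Laplace functional corresponding to $\Phi_J$. By (b) and (c), $\tilde X^0$ contributes the factor
\[
e^{\la\mu,u\ra}P_\mu e^{-\Phi_J-\la X_U,u\ra}=e^{\la\mu,u\ra-\la\mu,Wu(\cdot,J)\ra}.
\]
By \eqref{roots}, \eqref{goal} and \eqref{algebra}, the other terms together contribute
\[
\frac{e^{-\la\mu,u\ra}}{H^s(\mu)}\sum_{n\ge1}\frac1{n!}\la\mu,g(\cdot,J)\ra^{\star n}(s).
\]
By \eqref{forest}, the product of these two factors is $P_\mu^s(e^{-\Phi_J})$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\textsc{Berestycki, J., Kyprianou, A. E.} and \textsc{Murillo-Salas, A.} (2011). The prolific backbone for supercritical superprocesses. \emph{Stochastic Process. Appl.} \textbf{121} 1315--1331.

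\textsc{Bertoin, J.} and \textsc{Le Gall, J.-F.} (2006). Stochastic flows associated to coalescent processes III: Limit theorems. \emph{Illinois J. Math.} \textbf{50} 147--181.

\textsc{Doob, J. L.} (1957). Conditional Brownian motion and the boundary limits of harmonic functions. \emph{Bull. Soc. Math. France} \textbf{85} 431--458.

\textsc{Dynkin, E. B.} (2002). \emph{Diffusions, Superdiffusions and Partial Differential Equations}. Amer. Math. Soc., Providence, RI.

\textsc{Dynkin, E. B.} (2004). \emph{Superdiffusions and Positive Solutions of Nonlinear Partial Differential Equations}. Amer. Math. Soc., Providence, RI.

\textsc{Dynkin, E. B.} (2006a). A note on $X$-harmonic functions. \emph{Illinois J. Math.} \textbf{50} 385--394.

\textsc{Dynkin, E. B.} (2006b). On extreme $X$-harmonic functions. \emph{Math. Res. Lett.} \textbf{13} 59--69.

\textsc{Engl\"ander, J.} and \textsc{Pinsky, R. G.} (1999). On the construction and support properties of measure-valued diffusions on $D\subseteq\mathbb{R}^d$ with spatially dependent branching. \emph{Ann. Probab.} \textbf{27} 684--730.

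\textsc{Evans, S. N.} (1993). Two representations of a conditioned superprocess. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{123} 959--971.

\textsc{Evans, S. N.} and \textsc{O'Connell, N.} (1994). Weighted occupation time for branching particle systems and a representation for the supercritical superprocess. \emph{Canad. Math. Bull.} \textbf{37} 187--196.

\textsc{Evans, S. N.} and \textsc{Perkins, E.} (1990). Measure-valued Markov branching processes conditioned on nonextinction. \emph{Israel J. Math.} \textbf{71} 329--337.

\textsc{Le Gall, J.-F.} (1999). \emph{Spatial Branching Processes, Random Snakes and Partial Differential Equations}. Birkh\"auser, Basel.

\textsc{Salisbury, T. S.} and \textsc{Sezer, A. D.} (2012). Moment densities of super-Brownian motion, and a Harnack estimate for a class of $X$-harmonic functions. arXiv:1206.6789.

\textsc{Salisbury, T. S.} and \textsc{Sezer, A. D.} (2013). Conditioning super-Brownian motion on its boundary statistics, and fragmentation. \emph{Ann. Probab.} \textbf{41} 3617--3657.

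\textsc{Salisbury, T. S.} and \textsc{Verzani, J.} (1999). On the conditioned exit measures of super Brownian motion. \emph{Probab. Theory Related Fields} \textbf{115} 237--285.

\textsc{Salisbury, T. S.} and \textsc{Verzani, J.} (2000). Non-degenerate conditionings of the exit measures of super Brownian motion. \emph{Stochastic Process. Appl.} \textbf{87} 25--52.

\endgroup
\end{document}
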